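\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N_0}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathcal K}
\newcommand{\tx}{\tilde x}
\newcommand{\ty}{\tilde y}
\newcommand{\tz}{\tilde z}

\title{The decomposition of cluster-additive functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16G70; Secondary 13F60, 16G20}

\begin{document}

\begin{abstract}
Ringel conjectured that any cluster-additive function on $\Z\Delta$, with $\Delta$ a Dynkin quiver, is a non-negative linear combination of cluster-hammock functions. This was proved by Guo, and for the remaining finite types by Cao, de Saint Germain and Lu. We treat all stable valued translation quivers, with no hypothesis on the tree class and no symmetrizability. Every cluster-additive function is, in a unique way, the sum of a non-negative additive function and a pointwise finite non-negative combination of cluster-hammock functions, and we determine which such sums occur. For a connected quiver with a non-zero cluster-additive function, the additive summand always vanishes if and only if the tree class is Dynkin. The argument is elementary and includes a new proof of the conjecture.
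\end{abstract}

\maketitle

A \emph{stable (valued) translation quiver} $\Gamma$ consists of a set $\Gamma_0$ of vertices, a bijection $\tau$ of $\Gamma_0$, and numbers $v_{yz}\in\N$ for $y,z\in\Gamma_0$, such that
\[
 v_{\tau y,\tau z}=v_{yz},\qquad v_{yz}\neq0\iff v_{\tau z,y}\neq0,
\]
and such that for each $z$ only finitely many $v_{yz}$ are non-zero. We draw an arrow $y\to z$ if $v_{yz}\ne0$. For a translation quiver without valuation, $v_{yz}$ is the number of arrows from $y$ to $z$. Loops and oriented cycles are allowed. For a number $c$, put $c^+=\max\{c,0\}$ and $c^-=\max\{-c,0\}$. Following Ringel \cite{R}, we call $f\colon\Gamma_0\to\Z$ \emph{cluster-additive} if
\[
 f(z)+f(\tau z)=\sum\nolimits_y v_{yz}\,f(y)^+\qquad\text{for all } z\in\Gamma_0 .
\]
It is \emph{additive} if the same holds with $f(y)$ in place of $f(y)^+$. Both conditions can be checked on each component, and on a component without arrows they just say $f(\tau z)=-f(z)$. So we assume throughout that \emph{$\Gamma$ is connected and has at least one arrow.}

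For $\Gamma=\Z\Delta$ with $\Delta$ a finite directed quiver, Ringel attached to each vertex $x$ a cluster-additive function $h_x$, its cluster-hammock function. It has the value $-1$ at $x$ and vanishes on the rest of a slice through $x$. He conjectured that for $\Delta$ of type $\A_n,\mathbb D_n,\mathbb E_6,\mathbb E_7,\mathbb E_8$ all cluster-additive functions are non-negative combinations of the $h_x$, and he proved this for $\A_n$ \cite[Theorem 4]{R}. Guo \cite{Gu} proved the conjecture by means of cluster categories. Cao, de Saint Germain and Lu \cite{CSL} extended it to all Cartan matrices of finite type, using Fock--Goncharov duality. They also interpret cluster-additive functions as tropical points and as denominator vectors for any symmetrizable generalized Cartan matrix, but their decomposition theorem is for finite type. The last section of \cite{R} points out that other stable translation quivers, such as $\Z\mathbb D_\infty$ and $\Z\A_\infty^\infty$, are of interest as well.

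Here we consider an arbitrary $\Gamma$. As in \cite{R}, two functions $f,g$ are \emph{compatible} if $f(x)g(x)\ge0$ for all $x$. We write $g\preceq f$ if $g(x)^+\le f(x)^+$ and $g(x)^-\le f(x)^-$ for all $x$; the symbol $\le$ is kept for the usual order. A family of functions is \emph{pointwise finite} if at each vertex only finitely many of its members are non-zero.

In general there are no slices, so the cluster-hammock functions need a new definition. Call a vertex $x$ \emph{rigid} if some cluster-additive function is negative at $x$. By Theorem 1, \emph{for every rigid vertex $x$ there is a unique cluster-additive function $h_x$ with $h_x(x)=-1$ such that $f(x)^-h_x\preceq f$ for all cluster-additive $f$.} These are our \emph{cluster-hammock functions}; for $\Z\Delta$ with $\Delta$ finite they are those of Ringel.

The main result is Theorem 2: \emph{every cluster-additive function on $\Gamma$ can be written uniquely as
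\[
 f=a+\sum\nolimits_h n_h\,h ,
\]
where $a\ge0$ is additive and the sum is a pointwise finite combination of cluster-hammock functions with $n_h\in\N$. The coefficient of $h_x$ is $f(x)^-$.} The theorem also says which of these sums are cluster-additive. Thus the classification of cluster-additive functions is reduced to that of the non-negative additive ones, which is a linear problem.

Theorem 3 gives the exact range of the original conjecture: \emph{if $\Gamma$ has a non-zero cluster-additive function, then the summand $a$ vanishes for all $f$ if and only if the tree class of $\Gamma$ is a Dynkin diagram.} In Section 7 we deduce that on $\Z\Delta$, with $\Delta$ a non-Dynkin quiver with $n$ vertices, a cluster-additive function is negative at no more than $n$ vertices. There we also list all cluster-additive functions on $\Z\A_\infty$ and on the tubes.

Some special cases have close relatives in the theory of roots. In finite type, the decomposition corresponds to the cluster expansions of Fomin and Zelevinsky \cite[Theorem 3.11]{FZ1}, and in affine type to a coarsening of those of Reading and Stella \cite{RS}. For a finite quiver $\Delta$ without valuation, it corresponds to splitting off the preprojective and preinjective summands in Kac's canonical decomposition \cite{K1}. These theories concern symmetrizable Cartan matrices of finite rank, and we do not use them. The plan of proving $f(x)^-h_x\preceq f$ and then subtracting is the one Ringel followed for $\A_n$. The new ingredient is a proof of this inequality, by infinite descent, that works for all valued trees at once (Section 3).

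\section{Preliminaries}

The first two assertions are Theorem 1 and one half of Theorem 2 of \cite{R}, in the generality needed here. We write $\delta_x$ for the characteristic function of a vertex $x$.

\medskip\noindent
\textbf{(1)} \emph{The sum $f$ of a pointwise finite family of cluster-additive functions $f_i$ is cluster-additive if and only if the $f_i$ are pairwise compatible.}

\begin{proof}
We have
\[
 f(z)+f(\tau z)-\sum\nolimits_y v_{yz}f(y)^+=\sum\nolimits_y v_{yz}\Bigl(\sum\nolimits_i f_i(y)^+-f(y)^+\Bigr).
\]
Each bracket is non-negative, and it is zero exactly when no two of the numbers $f_i(y)$ have opposite signs. Every vertex $y$ is the start of an arrow, so every bracket occurs for some $z$.
\end{proof}

\noindent
\textbf{(2)} \emph{If $f,g$ are cluster-additive and $g\preceq f$, then $f-g$ is cluster-additive and $f-g\preceq f$.}

\medskip
Indeed, $(f-g)^\pm=f^\pm-g^\pm$. Note also that a non-negative function is cluster-additive if and only if it is additive.

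A \emph{valued tree} $T$ is a locally finite tree, with vertex set $T_0$, together with numbers $b_{\eta\xi}\in\N$ which are non-zero exactly when $\eta$ and $\xi$ are neighbours. For a function $u$ on $T_0$ let
\[
 (Bu)(\xi)=\sum\nolimits_\eta b_{\eta\xi}\,u(\eta).
\]
Since $T$ is a tree, there are positive rational numbers $d_\xi$ with $d_\xi b_{\eta\xi}=d_\eta b_{\xi\eta}$. We put $\langle u,u'\rangle=\sum_\xi d_\xi u(\xi)u'(\xi)$ whenever $u$ or $u'$ has finite support. Then $\langle Bu,u'\rangle=\langle u,Bu'\rangle$.

We call $T$ \emph{Dynkin} if it is finite and $2-B$ is a Cartan matrix of finite type. We need two standard facts. The first is part of Vinberg's trichotomy \cite[Theorem 4.3]{K2}. The second can be read off from the list of Dynkin diagrams, see \cite{HPR}.

\medskip\noindent
\textbf{(3)} \emph{Let $T$ be finite. If there is a positive function $u$ with $Bu\le 2u$ and $Bu\ne2u$, then $T$ is Dynkin. If $T$ is not Dynkin, there is a positive integer-valued function $u$ with $Bu\ge2u$.}

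\medskip\noindent
\textbf{(4)} \emph{If $T$ is infinite and all its finite subtrees are Dynkin, then $T$ is one of $\A_\infty$, $\mathbb B_\infty$, $\mathbb C_\infty$, $\mathbb D_\infty$, $\A_\infty^\infty$. Each of these has a positive integer-valued function $u$ with $Bu=2u$ which is invariant under all automorphisms of $T$.}

\medskip
The functions in (4) are $1,2,3,\dots$ for $\A_\infty$, the constant function and $1,2,2,\dots$ for the two diagrams with a valued edge, $1,1,2,2,\dots$ for $\mathbb D_\infty$, and the constant function for $\A_\infty^\infty$.

\section{The universal cover}

Let $T$ be a valued tree with at least one edge. Choose $\varepsilon\colon T_0\to\{0,1\}$ with different values on neighbours. The stable translation quiver $\Z T$ has as vertices the pairs $(\xi,t)\in T_0\times\Z$ with $t\equiv\varepsilon(\xi)\pmod 2$. Its translation and its non-zero valuations are
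\[
 \tau(\xi,t)=(\xi,t-2),\qquad v_{(\eta,t),(\xi,t+1)}=b_{\eta\xi}.
\]
For $x=(\xi,t)$ we call $t(x)=t$ the \emph{level} of $x$, and we put $d_x=d_\xi$.

The next lemma is Riedtmann's structure theorem \cite{Rd}; for valued quivers see \cite{HPR}. We recall the construction, since we allow loops.

\begin{lemma}\label{cover}
There are a valued tree $T$ and a surjection $\pi\colon\Z T\to\Gamma$ with the following properties. The map $\pi$ commutes with $\tau$, and it sends the arrows starting (or ending) at any vertex $z$ bijectively to those starting (or ending) at $\pi z$, preserving valuations. The group $G$ of automorphisms $g$ of $\Z T$ with $\pi g=\pi$ acts simply transitively on each fibre. Every $g\in G$ has the form $(\eta,s)\mapsto(\gamma\eta,s+c)$, with $\gamma$ an automorphism of $T$ and $c\in\Z$.
\end{lemma}

\begin{proof}
Fix a vertex $x_0$. Let $T_0$ be the set of \emph{sectional} paths $\xi=(x_0\to\dots\to x_m)$, $m\geq0$, that is, of paths with $\tau x_{j+1}\neq x_{j-1}$ for $0<j<m$. For $m\ge1$, join $\xi$ to $\eta=(x_0\to\dots\to x_{m-1})$ and put
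\[
 b_{\eta\xi}=v_{x_{m-1},x_m},\qquad b_{\xi\eta}=v_{x_m,\tau^{-1}x_{m-1}} .
\]
Let $\varepsilon(\xi)\equiv m$ and $\pi(\xi,m+2j)=\tau^{-j}x_m$. The arrows starting at $(\xi,m)$ are given by the one-step extensions of $\xi$ and, if $m\ge1$, by $\eta$. They correspond bijectively to the arrows starting at $x_m$, with the same valuations. Since $\pi$ commutes with $\tau$, this holds at every vertex. It also holds for the arrows ending at a vertex, because $y\to z$ is equivalent to $\tau z\to y$. As $\Gamma$ is connected, $\pi$ is surjective.

The sectional paths starting at a vertex $(\xi,t)$ of $\Z T$ correspond to the reduced walks in $T$ starting at $\xi$, and so to the vertices of $T$. They are mapped bijectively to the sectional paths starting at $\pi(\xi,t)$. If $\pi(\xi,t)=\pi(\xi',t')$, we obtain in this way an automorphism $\gamma$ of the valued tree $T$ with $\gamma\xi=\xi'$, and $(\eta,s)\mapsto(\gamma\eta,s+t'-t)$ belongs to $G$. Finally, an element of $G$ which fixes a vertex fixes its neighbours, so it is the identity.
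\end{proof}

The proof shows that $T$ does not depend on $x_0$, up to isomorphism. It is the \emph{tree class} of $\Gamma$. We identify functions on $\Gamma$ with $G$-invariant functions on $\Z T$. This respects additivity and cluster-additivity.

For a function $f$ on $\Z T$, let $f_t(\xi)=f(\xi,t)$ if $(\xi,t)$ is a vertex, and $f_t(\xi)=0$ otherwise. Then $f$ is cluster-additive if and only if
\begin{equation}\tag{$*$}
 f_{t-1}+f_{t+1}=B(f_t^+)\qquad\text{for all }t .
\end{equation}
So the values on two consecutive levels can be prescribed freely, and they determine $f$. Each value of $f$ depends on only finitely many of the prescribed ones. If $f$ has finite support on two consecutive levels, then it has finite support on each level. The recursion is unchanged when we renumber the levels or reverse their order.

For a vertex $x$ of $\Z T$, let $k_x$ be the cluster-additive function which equals $-\delta_x$ on the levels $t(x)$ and $t(x)+1$. By $(*)$,
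\begin{equation}\tag{$**$}
 k_x=\delta_{\tau x}-\delta_x+\delta_{\tau^{-1}x}\qquad\text{on the levels } t(x)-2,\dots,t(x)+2 .
\end{equation}
Hence the definition is also unchanged when the order of the levels is reversed. The function $k_x$ has finite support on each level, and $k_{gx}=k_x\circ g^{-1}$ for $g\in G$.

\section{The sign rule}

In this section all functions are defined on $\Z T$. The \emph{distance} of two vertices $x,y$ will mean $|t(x)-t(y)|$.

\begin{proposition}[Sign rule]\label{sign}
\leavevmode
\begin{enumerate}
\item[(a)] Let $f$ be cluster-additive and $f(x)=-c\le0$. Then $f-ck_x$ is cluster-additive and compatible with $k_x$. In particular, $f$ is compatible with $k_x$, and $ck_x\preceq f$.
\item[(b)] If $k_x(y)<0$, then $k_y=k_x$.
\end{enumerate}
\end{proposition}

We first record a linear identity. It expresses the familiar invariance of the Euler form under reflections.

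\begin{lemma}\label{wronski}
Let $w$ be a vertex of level $N\ge3$ and let $f$ be cluster-additive. If $f$ and $k_w$ are non-negative on the levels $1,\dots,N-1$, then
\[
 d_wf(w)=\langle (k_w)_0,f_2\rangle-\langle (k_w)_1,f_1\rangle .
\]
\end{lemma}

\begin{proof}
Write $k=k_w$ and $W_t=\langle k_{t-1},f_{t+1}\rangle-\langle k_t,f_t\rangle$. For $1\le t\le N-2$ we get from $(*)$
\[
 W_{t+1}-W_t=\langle k_t,f_t+f_{t+2}\rangle-\langle k_{t-1}+k_{t+1},f_{t+1}\rangle
 =\langle k_t,Bf_{t+1}\rangle-\langle Bk_t,f_{t+1}\rangle=0 .
\]
Thus $W_1=W_{N-1}$, and $W_{N-1}=d_wf(w)$ by $(**)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sign}]
We prove the following statement by induction on $N$.

\medskip\noindent
$S(N)$: \emph{If $f$ is cluster-additive and $f(x)=0$, then $f(w)k_x(w)\ge0$ for all $w$ at distance at most $N$ from $x$.}

\medskip
If $f(x)=0$, then $f(\tau x)\ge0$ and $f(\tau^{-1}x)\ge0$ by $(*)$. Together with $(**)$, this gives $S(2)$. Let $N\ge3$ and assume $S(N-1)$. This has two consequences.

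\medskip\noindent
\textbf{(A)} \emph{Let $f$ be cluster-additive and $f(y)=-c\le0$. Let $f'$ be the cluster-additive function which agrees with $f-ck_y$ on the levels $t(y)$ and $t(y)+1$. Then $f'(y)=0$, and $f=f'+ck_y$ at distance at most $N$ from $y$. At distance at most $N-1$ from $y$ we have $f'k_y\ge0$, and therefore}
\[
 fk_y\ge0,\qquad ck_y\preceq f,\qquad |f|=|f'|+c\,|k_y| .
\]

Indeed, $f'(y)=0$, so $S(N-1)$ gives $f'k_y\ge0$ at distance at most $N-1$ from $y$. There we have $(f'+ck_y)^+=(f')^++ck_y^+$. Hence $f'+ck_y$ satisfies the equations $(*)$ with $|t-t(y)|\le N-1$. It agrees with $f$ on the two initial levels, so it agrees with $f$ up to distance $N$.

\medskip\noindent
\textbf{(B)} \emph{If $k_x(y)<0$ and the distance of $x$ and $y$ is at most $N$, then $k_y=k_x$.}

\medskip
Let $y\neq x$. By $(**)$ and symmetry we may assume $t(x)=0$ and $3\le t(y)\le N$. Put $c=-k_x(y)\geq1$. By (A) we have $ck_y\preceq k_x$ on the levels $1$ and $2$, where $k_x=\delta_{\tau^{-1}x}$. Since $k_y\ne0$, it does not vanish on both of these levels. All values are integers, so $c=1$ and $k_y=k_x$ on these two levels. Hence $k_y=k_x$.

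\medskip
Now suppose that $S(N)$ fails. Then there is a triple $(f,x,w)$, with $f$ cluster-additive and $x,w$ at distance $N$, such that
\[
 f(x)=0,\qquad f(w)k_x(w)<0 .
\]
We can assume that $f$ has finite support on each level, since $f(w)$ depends on only finitely many values on the levels $t(x)$, $t(x)+1$. Call such a triple \emph{bad}. Call a vertex \emph{inner} if its level lies strictly between $t(x)$ and $t(w)$, and let $\|f\|\in\N$ be the sum of $|f|$ over the inner vertices.

Choose a bad triple with $\|f\|$ minimal. We may assume $t(x)=0$ and $t(w)=N$. An inner vertex has distance at most $N-1$ from every vertex on the levels $0,\dots,N$.

\smallskip
\emph{Step 1: $k_x\ge0$ on the inner vertices.} Suppose that $y$ is inner and $k_x(y)<0$. Then $f(y)\le0$ by $S(N-1)$, and $k_y=k_x$ by (B). Now (A) gives $f(w)k_x(w)=f(w)k_y(w)\ge0$, a contradiction.

\smallskip
\emph{Step 2: $f\ge0$ on the inner vertices.} Suppose that $y$ is inner and $f(y)=-c<0$. Take $f'$ as in (A); it has finite support on each level. On the levels $0,\dots,N$ we have $f=f'+ck_y$ and $|f|=|f'|+c|k_y|$. Hence $f'(x)=k_y(x)=0$ and $\|f'\|<\|f\|$.

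As $k_y(x)=0$, the statement $S(N-1)$ gives $k_y(y)k_x(y)\ge0$, that is, $k_x(y)\le0$. So (A) applies to the function $k_x$ and the vertex $y$, and yields $k_x(w)k_y(w)\ge0$. Therefore
\[
 f'(w)k_x(w)=f(w)k_x(w)-c\,k_y(w)k_x(w)<0 .
\]
Thus $(f',x,w)$ is bad, contrary to minimality.

\smallskip
\emph{Step 3: the case $k_x(w)<0<f(w)$.} Here $k_w=k_x$ by (B). By Steps 1 and 2 we can apply Lemma \ref{wronski}. Using $(**)$, we find $d_wf(w)=-d_xf(\tau^{-1}x)\le0$. This is a contradiction.

\smallskip
\emph{Step 4: the case $f(w)<0<k_x(w)$.} Put $c=-f(w)$ and take $f'$ as in (A), for the vertex $w$. Again $f'$ has finite support on each level. On the inner vertices we have $ck_w\preceq f$, so $k_w\geq0$ there by Step 2. By Step 1 we can apply Lemma \ref{wronski} to the function $k_x$. Using $(**)$, we find
\[
 d_w\,k_x(w)=d_x\,k_w(x).
\]
Hence $k_w(x)>0$. Now $f'(w)=0$ and $f'(x)=f(x)-ck_w(x)<0$, so the triple $(f',w,x)$ is bad. It has the same inner vertices as $(f,x,w)$. Among them is $\tau w$, and $k_w(\tau w)=1$. Therefore $\|f'\|=\|f\|-c\|k_w\|<\|f\|$, contrary to minimality.

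\smallskip
This proves $S(N)$. So (A) and (B) hold for every $N$, and they give (a) and (b).
\end{proof}

\section{Cluster-hammock functions}

For a cluster-additive function $f$ on $\Z T$, let $\K(f)$ be the set of functions $k_x$ with $f(x)<0$. Different vertices may give the same function, which is then counted once.

\begin{lemma}\label{tree}
Let $f$ be cluster-additive on $\Z T$. For $k=k_x\in\K(f)$, the number $n_k=f(x)^-$ is positive and depends only on $k$. The set $\K(f)$ is pointwise finite, its members are pairwise compatible, and $\sum_k n_kk\preceq f$. The difference $f-\sum_k n_kk$ is non-negative and additive.
\end{lemma}

\begin{proof}
Let $f(x)<0$ and $k_y=k_x$. Evaluating $f(x)^-k_x\preceq f$ at $y$ gives $f(y)^-\ge f(x)^->0$, and by symmetry equality holds.

Next let $f(x)<0$, $f(y)<0$ and $k_x\ne k_y$. Since $k_x$ is compatible with $f$, we have $k_x(y)\le0$. So $k_x(y)=0$ by Proposition \ref{sign}(b).

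Let $k_{x_1},\dots,k_{x_r}$ be distinct members of $\K(f)$, with coefficients $n_1,\dots,n_r$, and put $f^{(i)}=f-\sum_{j\le i}n_jk_{x_j}$. We have just seen that $f^{(i-1)}(x_i)=f(x_i)=-n_i$. By Proposition \ref{sign}(a) and induction, $f^{(i)}$ is cluster-additive and $|f^{(i-1)}|=|f^{(i)}|+n_i|k_{x_i}|$. Hence $\sum_i n_i|k_{x_i}|\le|f|$, and so $\K(f)$ is pointwise finite.

Every $k\in\K(f)$ satisfies $k\preceq f$. So the members of $\K(f)$ are pairwise compatible, and the last inequality gives $\sum_k n_kk\preceq f$. By (1) and (2), the difference $a=f-\sum_k n_kk$ is cluster-additive and $a\preceq f$. It vanishes wherever $f$ is negative. Thus $a\ge0$, and $a$ is additive.
\end{proof}

We return to $\Gamma$. For $x\in\Gamma_0$, let $\K_x$ be the set of functions $k_{\tx}$ with $\pi\tx=x$. It is a $G$-orbit.

\begin{theorem}\label{hammock}
A vertex $x$ of $\Gamma$ is rigid if and only if $\K_x$ is pointwise finite and $k_{\tx}(\ty)\le0$ for all $\tx,\ty\in\pi^{-1}(x)$. In this case
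\[
 h_x=\sum\nolimits_{k\in\K_x}k
\]
is a cluster-additive function on $\Gamma$ with the following properties.
\begin{enumerate}
\item[(a)] We have $h_x(x)=-1$, and $f(x)^-h_x\preceq f$ for every cluster-additive $f$. No other cluster-additive function has these two properties.
\item[(b)] A cluster-additive function $f$ is compatible with $h_x$ if and only if $f(x)\le0$.
\item[(c)] If $h_x(y)<0$, then $\K_y=\K_x$ and $h_y=h_x$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $f$ is cluster-additive and $f(x)<0$, then $\K_x\subseteq\K(f)$. So $\K_x$ is pointwise finite, and its members are compatible with $f$. This gives the two conditions.

Conversely, assume the two conditions. By Proposition \ref{sign}(a), the members of $\K_x$ are pairwise compatible. So $h_x$ is cluster-additive by (1), and it is $G$-invariant. At a vertex $\tx$ over $x$, the member $k_{\tx}$ has the value $-1$, and the others vanish by Proposition \ref{sign}(b). Thus $h_x(x)=-1$, and $x$ is rigid.

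(a) If $f(x)<0$, then $f(x)^-h_x$ is a partial sum of the sum in Lemma \ref{tree}, so $f(x)^-h_x\preceq f$. If $h$ also has the two properties, then $h\preceq h_x\preceq h$.

(b) If $f(x)\le0$, then $f$ is compatible with every member of $\K_x$ by Proposition \ref{sign}(a), hence with their sum. The converse follows from $h_x(x)=-1$.

(c) Let $\pi\ty=y$. Some $k\in\K_x$ is negative at $\ty$, so $k=k_{\ty}$ by Proposition \ref{sign}(b). Thus the orbits $\K_x$ and $\K_y$ coincide.
\end{proof}

We call $h_x$ the \emph{cluster-hammock function} of the rigid vertex $x$. For $\Gamma=\Z T$, every vertex is rigid and $h_x=k_x$.

\section{The decomposition theorem}

Let $\mathcal H$ be the set of cluster-hammock functions on $\Gamma$. We consider expressions
\begin{equation}\tag{D}
 a+\sum\nolimits_{h\in\mathcal H}n_h\,h ,
\end{equation}
where $a$ is an additive function with values in $\N$, the $n_h$ belong to $\N$, and the family of the $h$ with $n_h>0$ is pointwise finite.

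\begin{theorem}\label{main}
Every cluster-additive function $f$ on $\Gamma$ has exactly one expression \textup{(D)}, and the coefficient of $h_x$ in it is $f(x)^-$.

Conversely, an expression \textup{(D)} is cluster-additive if and only if, for every rigid vertex $x$ with $n_{h_x}>0$, we have $a(x)=0$ and $h(x)=0$ for all $h\neq h_x$ with $n_h>0$.
\end{theorem}

\begin{proof}
Let $f$ be cluster-additive on $\Gamma$, and apply Lemma \ref{tree} on $\Z T$. The set $\K(f)$ is the union of the orbits $\K_x$ with $f(x)<0$, and the members of $\K_x$ all have the coefficient $f(x)^-$. By Theorem \ref{hammock}(c), different orbits give different functions $h_x$. Summing orbit by orbit, we obtain an expression (D); the additive summand is $G$-invariant because all other terms are.

Now let $f$ be given by any expression (D). By (1), $f$ is cluster-additive if and only if $a$ and the $h$ with $n_h>0$ are pairwise compatible. By Theorem \ref{hammock}(b), this means that for $n_{h_x}>0$ all other summands are non-positive at $x$. But $a\ge0$, and by Theorem \ref{hammock}(c) we have $h(x)\ge0$ for $h\neq h_x$. This proves the criterion.

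Suppose that the criterion holds, and let $x$ be rigid. If $n_{h_x}>0$, then $f(x)=-n_{h_x}$. If $n_{h_x}=0$, then no summand is negative at $x$. In both cases $n_{h_x}=f(x)^-$. So the coefficients, and with them $a$, are determined by $f$.
\end{proof}

\section{The additive summand}

We now decide when the summand $a$ is needed. For finite $T$, the following lemma is a known positivity property of roots, see \cite[Theorem 9.4]{FZ2}.

\begin{lemma}\label{positive}
If $T$ is not Dynkin, then $x$ is the only vertex of $\Z T$ at which $k_x$ is negative. In particular, $k_x\neq k_y$ for $x\ne y$.
\end{lemma}

\begin{proof}
Suppose that $k_x(w)<0$ for some $w\ne x$, and choose $w$ at minimal distance from $x$. We may assume $x=(\xi,0)$ and $w=(\omega,N)$ with $N\ge3$. By Proposition \ref{sign}(b), $k_w=k_x$. The function $u=\sum_{t=1}^{N-1}(k_x)_t$ on $T_0$ is non-negative, non-zero and finitely supported. Add the equations $(*)$ for $t=1,\dots,N-1$, and use $(**)$ at both $x$ and $w$. This gives
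\[
 2u-Bu=\delta_\xi+\delta_\omega .
\]
So if $u$ vanishes at a vertex, then it vanishes at all its neighbours. Hence $u$ has no zeros, and $T$ is finite. By (3), $T$ is Dynkin.
\end{proof}

As a first consequence, outside the Dynkin case the rigid vertices and the functions $h_x$ can be computed on $\Gamma$ itself, by linear knitting. Given $x\in\Gamma_0$, put $\varphi_{-1}=\psi_{-1}=0$, $\varphi_0=\delta_{\tau^{-1}x}$, $\psi_0=\delta_{\tau x}$, and for $j\ge0$
\[
 \varphi_{j+1}(z)=\sum\nolimits_y v_{yz}\varphi_j(y)-\varphi_{j-1}(\tau z),\qquad
 \psi_{j+1}(\tau z)=\sum\nolimits_y v_{yz}\psi_j(y)-\psi_{j-1}(z).
\]

\begin{proposition}
Assume that the tree class of $\Gamma$ is not Dynkin. Then all $\varphi_j,\psi_j$ are non-negative. The vertex $x$ is rigid if and only if $\sum_j(\varphi_j+\psi_j)$ is finite everywhere and zero at $x$. In this case $h_x=-\delta_x+\sum_j(\varphi_j+\psi_j)$.
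\end{proposition}

\begin{proof}
Fix $\tx$ over $x$. Then $\varphi_j(z)$ is the sum of the values of $k_{\tx}$ at the vertices over $z$ of level $t(\tx)+j+2$. Indeed, these sums have the right initial values by $(**)$, and they satisfy the recursion by Lemmas \ref{cover} and \ref{positive}. In the same way, $\psi_j$ comes from the level $t(\tx)-j-2$. So $\varphi_j,\psi_j\ge0$, and for $\tz$ over $z$ we get
\[
 -\delta_x(z)+\sum\nolimits_j\bigl(\varphi_j(z)+\psi_j(z)\bigr)=\sum\nolimits_{g\in G}k_{\tx}(g\tz)=\sum\nolimits_{k\in\K_x}k(\tz).
\]
Now apply Theorem \ref{hammock}.
\end{proof}

\begin{theorem}\label{range}
Assume that $\Gamma$ has a non-zero cluster-additive function. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] Every cluster-additive function on $\Gamma$ is a pointwise finite combination of cluster-hammock functions with coefficients in $\N$.
\item[(ii)] The only additive function on $\Gamma$ with values in $\N$ is zero.
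\item[(iii)] The tree class of $\Gamma$ is Dynkin.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (i) and (ii) follows from the existence and uniqueness in Theorem \ref{main}.

The implication from (iii) to (ii) is well known. If $T$ is Dynkin, its Coxeter transformation has finite order, so an additive function $a\geq0$ on $\Z T$ is periodic in $t$. The sum $u$ of the $a_t$ over a period satisfies $Bu=2u$. Hence $u=0$ and $a=0$.

Now assume that $T$ is not Dynkin. We have to find a non-zero additive function on $\Gamma$ with values in $\N$. If no vertex is rigid, then any non-zero cluster-additive function will do. If all finite subtrees of $T$ are Dynkin, then $(\xi,t)\mapsto u(\xi)$ will do, with $u$ as in (4); it is $G$-invariant by Lemma \ref{cover}. So we may assume that there is a rigid vertex $x$, and that $T$ has a finite subtree which is not Dynkin. We construct a function on $\Z T$ and then sum it over $G$.

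\smallskip
\emph{Two fundamental solutions.} For a function $e$ on $\Z T$ put
\[
 (Le)(z)=e(z)+e(\tau z)-\sum\nolimits_y v_{yz}e(y).
\]
For a vertex $z$ of $\Z T$, let $p_z$ agree with $k_{\tau z}$ on the levels $\ge t(z)$ and vanish elsewhere. Let $q_z$ agree with $k_z$ on the levels $\le t(z)-2$ and vanish elsewhere. By Lemma \ref{positive}, $(*)$ and $(**)$,
\[
 p_z\ge0,\qquad q_z\ge0,\qquad Lp_z=Lq_z=\delta_z,\qquad k_z+\delta_z=p_{\tau^{-1}z}+q_z .
\]
Suppose that $Le$ has finite support. If $e$ vanishes on all sufficiently low levels, then $e=\sum_z(Le)(z)\,p_z$, because the difference is additive and vanishes on two consecutive levels. Likewise $e=\sum_z(Le)(z)\,q_z$ if $e$ vanishes on all sufficiently high levels. For $e=\delta_z$ this gives
\[
 \delta_z=p_z+p_{\tau^{-1}z}-\sum\nolimits_y v_{zy}\,p_y=q_z+q_{\tau^{-1}z}-\sum\nolimits_y v_{zy}\,q_y .
\]
In particular, $p_y\le p_z+p_{\tau^{-1}z}$ and $q_y\le q_z+q_{\tau^{-1}z}$ for every arrow $z\to y$.

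\smallskip
\emph{Summability.} Call a function $e\geq0$ on $\Z T$ \emph{summable} if $\sum_{g\in G}e(gy)$ is finite for all $y$. Let $\tx$ lie over the rigid vertex $x$. The set $\K_x$ is pointwise finite, and the functions $k_{g\tx}$, $g\in G$, are distinct by Lemma \ref{positive}. So $k_{\tx}+\delta_{\tx}$ is summable, and hence so are $p_{\tau^{-1}\tx}$ and $q_{\tx}$.

The set of all $z$ with $p_z$ summable is therefore non-empty. It is stable under $\tau$ and $\tau^{-1}$, and by the inequalities above it contains with $z$ every $y$ such that $z\to y$. Since $\Z T$ is connected, all $p_z$ are summable. In the same way, all $q_z$ are summable.

\smallskip
\emph{The additive function.} Apply (3) to a finite non-Dynkin subtree and extend by zero. We obtain a non-zero, finitely supported $u\colon T_0\to\N$ with $s=Bu-2u\ge0$. Regard $u$ and $s$ as functions on $\Z T$ which do not depend on the level. Then $Lu=-s$. Put
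\[
 a=u+\sum_{t(z)\ge2}s(z)\,p_z+\sum_{t(z)\le1}s(z)\,q_z .
\]
On each level only finitely many terms are non-zero. So $a$ has finite support on each level, and we have $La=0$ and $a\ge u\geq0$.

Write $a=a'+a''$, where $a'$ is supported on the levels $\ge0$ and $a''$ on the levels $<0$. The function $c=La'=-La''$ is supported on the levels $0$ and $1$, so it has finite support. Thus $a=\sum_zc(z)(p_z-q_z)$ is a finite sum, and $a$ is summable. The function $\sum_{g\in G}a\circ g$ is $G$-invariant, additive and non-zero, with values in $\N$.
\end{proof}

\section{The quivers $\Z\Delta$, $\Z\A_\infty$ and the tubes}

Let $\Delta$ be a finite connected valued quiver without oriented cycles, with $n\ge2$ vertices. The valuation need not be symmetrizable. A cluster-additive function on $\Z\Delta$ is determined by its values on a slice, and these are arbitrary \cite[Theorem 3]{R}; the proof, by knitting, does not depend on the valuation. So every vertex $x$ is rigid.

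If $h$ is Ringel's function for $x$, then $h_x\preceq h$ by Theorem \ref{hammock}(a). Hence $h_x$ and $h$ agree on a slice through $x$, and $h_x=h$. The tree class of $\Z\Delta$ is the universal cover of the valued graph of $\Delta$. It is Dynkin if and only if $\Delta$ is.

\begin{corollary}
Let $f=a+\sum_h n_hh$ be a cluster-additive function on $\Z\Delta$, written as in Theorem \ref{main}.
\begin{enumerate}
\item[(a)] At most $n$ of the coefficients $n_h$ are non-zero, and at most $n-1$ if $a\neq0$.
\item[(b)] If $\Delta$ is Dynkin, then $a=0$.
\item[(c)] If $\Delta$ is not Dynkin, then $f$ is negative at no more than $n$ vertices, and
\[
 f=a+\sum\nolimits_{x\in(\Z\Delta)_0}f(x)^-h_x .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Consider the $h$ with $n_h>0$, together with $a$ if it is non-zero. These functions are pairwise compatible. A non-trivial linear relation between their restrictions to a slice can be written as an equality of two combinations with positive integer coefficients and with no common summand. By (1) both sides are cluster-additive, so they agree everywhere. This contradicts the uniqueness in Theorem \ref{main}. Hence the restrictions are linearly independent in $\Z^n$.

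(b) follows from Theorem \ref{range}.

(c) By Lemma \ref{positive}, $h_x$ is negative only at $x$. Now use (a).
\end{proof}

The bound in (c) is attained by prescribing negative values on a slice. Part (b) is the theorem of Guo \cite{Gu} and of Cao, de Saint Germain and Lu \cite{CSL}. In the simply laced case, the cluster-hammock functions which occur are indexed by a partial tilting set, by \cite[Section 6, Proposition 1]{R}.

\medskip\noindent
\textbf{Example 1.} For the Kronecker quiver, the vertices of $\Z\Delta$ are the integers, and the condition reads $f(t-1)+f(t+1)=2f(t)^+$. Here $h_s(t)=|t-s|-1$. The cluster-additive functions are the constants in $\N$ and the functions $mh_s+m'h_{s+1}$ with $m,m'\in\N$.

\medskip\noindent
\textbf{Example 2.} Write the vertices of $\Z\A_\infty$ as \emph{arcs} $(i,j)$, with integers $j\ge i+2$. The arrows increase one coordinate by $1$, and $\tau(i,j)=(i-1,j-1)$. Two arcs $(i,j)$, $(i',j')$ \emph{cross} if $i<i'<j<j'$ or $i'<i<j'<j$. Consider the function which is $-1$ at an arc $x$, is $1$ at the arcs crossing $x$, and is $0$ elsewhere. It is cluster-additive and satisfies $(**)$ for the level $i+j$, so it is $h_x$. The additive functions with values in $\N$ are
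\[
 a(i,j)=\sum\nolimits_{i<r<j}c_r\qquad\text{with arbitrary }c_r\in\N .
\]
Think of $c_r$ as the weight of a \emph{ray} from $r$ to infinity, which crosses the arcs $(i,j)$ with $i<r<j$ and no other ray.

By Theorem \ref{main}, \emph{the cluster-additive functions on $\Z\A_\infty$ correspond bijectively to the families of pairwise non-crossing arcs and rays, with positive integer weights, such that any arc crosses only finitely many members.} The value at an arc is the total weight of the members crossing it, minus its own weight if it is a member. The cluster-additive functions on the tube $\Z\A_\infty/\tau^m$ correspond to the $m$-periodic families. A vertex $(i,j)$ of this tube is rigid if and only if $j-i\le m$.

\section{Final remarks}

\noindent
\textbf{1.} Theorem \ref{main} also holds for real-valued functions, with real coefficients $n_h\ge0$ and with sums that converge absolutely at each vertex. Indeed, a value $f(w)$ on $\Z T$ is a continuous, positively homogeneous function of finitely many values on the levels $t(x)$, $t(x)+1$. So $S(N)$ passes from integer to rational and then to real $f$, and (A) follows as before. The inequality $\sum_i n_i|k_{x_i}|\le|f|$ in the proof of Lemma \ref{tree} now gives absolute convergence. Each orbit $\K_x\subseteq\K(f)$ is still pointwise finite, since its members have a common positive coefficient. The rest of the proof is unchanged.

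\medskip\noindent
\textbf{2.} In contrast, the valuation cannot be an arbitrary real one. Let $T$ be a single edge with both valuations equal to $\frac12$. Then $k_x$ takes the values $-1,0,1,\frac12,-\frac34$ on the levels $0,\dots,4$. For the vertex $y$ of level $4$, the function $k_y$ has the value $\frac12$ on level $1$, where $k_x$ vanishes. So the sign rule fails.

\medskip\noindent
\textbf{3.} A \emph{tropical frieze} on $\Gamma$ is a function $f$ with $f(z)+f(\tau z)=e(z)^+$ for all $z$, where $e(z)=\sum_yv_{yz}f(y)$; see \cite{Gu,CSL}. The function $e$ is then cluster-additive, since
\[
 e(z)+e(\tau z)=\sum\nolimits_yv_{yz}\bigl(f(y)+f(\tau y)\bigr)=\sum\nolimits_yv_{yz}\,e(y)^+ .
\]
Moreover, $f$ fails to be additive exactly at the meshes with $e(z)<0$. By the Corollary, \emph{a tropical frieze on $\Z\Delta$, with $\Delta$ non-Dynkin on $n$ vertices, is additive at all but at most $n$ meshes.}

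\medskip\noindent
\textbf{4.} By the Corollary, every orbit of the piecewise linear Coxeter transformation, which sends the values of $f$ on a slice to those on the next slice, is eventually governed by the linear one, in both directions, as soon as $\Delta$ is not Dynkin. This may be compared with the work of Ishibashi and Kano \cite{IK} on the cluster Donaldson--Thomas transformation of a representation-infinite acyclic quiver. They prove that the signs stabilize strictly for the orbits starting in two distinguished open cones. Our statement allows zeros, but it covers all orbits and bounds the number of exceptional signs.

\end{document}
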